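# A short proof of the optimal orbit and polar reduction theorems

Claude

*Autonomous unpublished manuscript*

**Abstract**

The optimal momentum map of a proper Poisson action gives rise to symplectic orbit reduced spaces and to presymplectic homogeneous spaces, called polar reduced spaces, which take the place of coadjoint orbits. We give a short proof of Ortega's theorems on these spaces. Apart from elementary differential geometry, it uses only the Slice Theorem and the Stefan–Sussmann Theorem.

The proof needs fewer hypotheses than the original one. No properness assumption on the isotropy group of the momentum value is required. The von Neumann condition is replaced by a tangency condition at one point, so that a single argument covers the Poisson and the symplectic cases. The same tools give optimal reduction by stages with no additional hypotheses.

## Contents

1. Introduction
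2. The optimal momentum map
3. Optimal reduction
4. Optimal reduction by stages
5. Appendix

## 1 Introduction

Consider a Lie group $G$ acting properly, by Poisson diffeomorphisms $\Phi_g$, on a Poisson manifold $(M,\{\cdot,\cdot\})$. The Hamiltonian flows of the $G$–invariant functions partition $M$ into submanifolds. The projection $\mathcal J$ onto the set of these submanifolds is the ***optimal momentum map*** of Ortega and Ratiu [OR02a]. It exists whether or not the action has a momentum map in the usual sense.

Classical symplectic reduction has a point version [MW74] and an orbit version [Mar76, KKS78]. Ortega extended the first to $\mathcal J$ in [O02a] and the second in [O02b], and the theory is presented again in the monographs [OR04, MMOPR07]. Later work identifies the orbit reduced spaces with the symplectic leaves of the strata of $M/G$ [FOR09] and extends the construction to Dirac manifolds [JR10].

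We reprove the main theorem of [O02b], the orbit reduction theorem with its polar reduction formula, and then its version by stages. No result from the papers just mentioned is assumed. Let $\rho$ be a value of $\mathcal J$, with orbit $\mathcal O_\rho$ and isotropy group $G_\rho$. There are three steps.

**(i) Orbit reduction.** Theorem 3.2 contains Theorems 3.1 and 3.13 of [O02b]. The original proof makes $G_\rho$ a Lie group, computes its infinitesimal orbits with the Trotter formula, and assumes that it acts properly. It then transfers the point reduction theorem to $\mathcal J^{-1}(\mathcal O_\rho)/G$ through a twisted product. We construct the orbit quotient first, using the action of $G$, which is already known to be proper. Point reduction follows, and $G_\rho$ enters only as an abstract group.

**(ii) Polar reduction.** Theorem 3.3 contains Theorems 3.17 and 3.19 of [O02b]. The polar form is obtained by observing that the difference of two closed forms vanishes on the fibres of $\mathcal J$. Its nondegeneracy properties are read off in one tangent space. Dual pairs, transport by pseudogroups and Sjamaar's principle are not used.

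**(iii) Reduction by stages.** Theorem 4.3 is Theorem 4.7 of [O02b] with the stages hypothesis and the four additional properness assumptions removed.

Several ingredients come from earlier work. The distribution integrated in Proposition 3.1 and the formula for the reduced form are Ortega's [O02b, O02a]. Lemma 2.1 is a relative form of [OR02a, Proposition 2.14]. Building symplectic manifolds from Hamiltonian vector fields directly on the orbit space is the point of view of Cushman and Śniatycki [CS01, Sn03]. Pushing a closed form down along its null directions is classical [So70], and is applied to homogeneous spaces in [Chu74]. For ordinary momentum maps the stages hypothesis was proved by Mykytyuk and Stepin [MS08]. The possibility of avoiding it by optimal methods is announced in the introduction of [OR02a], and we claim no priority on that point.

## 2 The optimal momentum map

Throughout, $G$ acts properly on $M$ and preserves the bracket. Manifolds and Lie groups are Hausdorff and second countable; paracompactness is enough, by Remark 5.1. We write $\mathfrak g\cdot m=\{\xi_M(m)\mid\xi\in\mathfrak g\}$, and define Hamiltonian vector fields and the map $B^\sharp:T^*M\to TM$ by
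$$X_f=B^\sharp(\mathbf df)=\{\cdot,f\}.$$
Thus $[X_f,X_h]=-X_{\{f,h\}}$. If a compact group $H$ acts linearly on $W$, then $W^H$ is the fixed subspace. Averaging over $H$ projects onto $W^H$ and commutes with equivariant linear maps.

### 2.1 Slices and leaves

An injectively immersed submanifold $Q\subset M$ is ***initial*** if every smooth map into $M$ with values in $Q$ is smooth as a map into $Q$. A subset has at most one such structure. Likewise, the target of a surjection defined on a manifold has at most one smooth structure for which the surjection is a submersion.

We quote two general theorems.

**Slice Theorem** ([DuKo00, Chapter 2]). *The isotropy group $H=G_m$ of a point is compact and its orbit is embedded. An invariant neighbourhood of the orbit is equivariantly diffeomorphic to $G\times_H V_r$, where $V_r$ is an open ball about the origin in an orthogonal $H$–module $V$, and $m$ corresponds to $[e,0]$.*

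We also use three of its textbook consequences.

- Smooth invariant functions separate orbits.
- The components of $M_H:=\{z\mid G_z=H\}$ are submanifolds, with $T_mM_H=(T_mM)^H$.
- If all isotropy groups are conjugate, the orbit space is a manifold and the projection is a submersion with kernel $\mathfrak g\cdot m$ at $m$.

**Stefan–Sussmann Theorem** ([St74, Su73]; see also [KMS93, §3]). *Let $D$ be the pointwise span of a family of smooth vector fields whose flows preserve $D$. Then the **leaves**, that is, the sets reached from a point by composing these flows, are connected second countable initial submanifolds with tangent spaces $D$. Each point $z$ has a chart $U_1\times U_2$, with $U_1$ a ball of dimension $\dim D(z)$, in which every plaque $U_1\times\{u\}$ lies in a leaf.*

### 2.2 The polar distribution and its leaves

**Lemma 2.1** *Let $W\subset T_mM$ be a $G_m$–invariant subspace, and let $\alpha$ be a $G_m$–invariant linear form on $W$ that vanishes on $W\cap\mathfrak g\cdot m$. Then $\alpha=\mathbf df(m)|_W$ for some $f\in C^\infty(M)^G$.*

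**Proof.** Extend $\alpha$ to a covector that vanishes on $\mathfrak g\cdot m$, and average it over $G_m$. The result $\beta$ is invariant, extends $\alpha$, and vanishes on $\mathfrak g\cdot m$. In the model of the Slice Theorem, $T_mM=\mathfrak g\cdot m\oplus V$. Put $f([g,v]):=\chi(v)\beta(v)$, where $\chi$ is an invariant cutoff function on $V_r$ equal to $1$ near $0$. The set $G\cdot\operatorname{supp}\chi$ is closed in $M$ by properness, so $f$ extends smoothly by zero. Its differential at $m$ is $\beta$. ■

The ***polar distribution*** is $A'_G(m):=\{X_f(m)\mid f\in C^\infty(M)^G\}$. By the lemma with $W=T_mM$, the differentials at $m$ of invariant functions are exactly the $G_m$–fixed elements of the annihilator $(\mathfrak g\cdot m)^\circ$. Since $B^\sharp$ is equivariant, averaging gives
$$A'_G(m)=\big(B^\sharp((\mathfrak g\cdot m)^\circ)\big)^{G_m}.\tag{2.1}$$

For invariant $f$, the flow of $X_f$ is Poisson and $G$–equivariant. It therefore preserves isotropy groups and the right hand side of (2.1). Hence the Stefan–Sussmann Theorem applies to $A'_G$, and the isotropy group is constant along each leaf.

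The optimal momentum map is the projection $\mathcal J:M\to M/A'_G$ onto the set of leaves. The group $G$ permutes the leaves, so it acts on $M/A'_G$ and $\mathcal J$ is equivariant. When the group is trivial, the leaves are the symplectic leaves of $M$.

## 3 Optimal reduction

For a free Hamiltonian action of a compact group, with equivariant momentum map $\mathbf J$, the quotients $\mathbf J^{-1}(\mu)/G_\mu$ and $\mathbf J^{-1}(\mathcal O_\mu)/G$ are symplectomorphic. On $\mathbf J^{-1}(\mathcal O_\mu)$, the symplectic form restricts to the sum of the pull-backs of the reduced form and of the Kostant–Kirillov–Souriau form. This section proves the analogous statements for $\mathcal J$.

### 3.1 The saturation of a leaf

The following proposition is proved in the appendix. We will use it with $N=G$ for orbit reduction, with $N=\{e\}$ for polar reduction, and with general $N$ in Section 4.

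**Proposition 3.1** *Let $N$ be a closed normal subgroup of $G$. Then $G$ permutes the leaves of $A'_N$. If $F$ is such a leaf, then $G\cdot F$ is an initial submanifold of $M$, of constant dimension, with*
$$T_z(G\cdot F)=\mathfrak g\cdot z+A'_N(z),\tag{3.1}$$
*and the map $a:G\times F\to G\cdot F$, $a(g,z):=g\cdot z$, is a surjective submersion.*

For the rest of this section we fix $\rho\in M/A'_G$ and write
$$F:=\mathcal J^{-1}(\rho),\qquad P:=\mathcal J^{-1}(\mathcal O_\rho)=G\cdot F.$$
We denote by $H$ the common isotropy group of the points of $F$.

### 3.2 The orbit and point reduced spaces

**Theorem 3.2 (Optimal orbit and point reduction)** *The following hold for every $\rho\in M/A'_G$.*

**(i)** *$P$ has a unique structure of initial submanifold of $M$. The $G$–action on $P$ is smooth and proper, and its isotropy groups are conjugate to the compact group $H$.*

**(ii)** *The sets $M_{\mathcal O_\rho}:=P/G$ and $M_\rho:=F/G_\rho$ have unique smooth structures for which the projections $\pi_{\mathcal O_\rho}$ and $\pi_\rho$ are submersions. The inclusion $F\subset P$ induces a diffeomorphism $L_\rho:M_\rho\to M_{\mathcal O_\rho}$.*

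**(iii)** *There are unique symplectic forms $\omega_{\mathcal O_\rho}$ and $\omega_\rho$ on these manifolds such that, for all $f,h\in C^\infty(M)^G$,*
$$\pi_{\mathcal O_\rho}^*\omega_{\mathcal O_\rho}(X_f,X_h)=\{f,h\}|_P,\qquad \pi_\rho^*\omega_\rho(X_f,X_h)=\{f,h\}|_F.\tag{3.2}$$
*The map $L_\rho$ is a symplectomorphism. On either quotient, $X_f$ projects to the Hamiltonian vector field of the function induced by $f$.*

**Proof.** **(i)** The first claim is Proposition 3.1, and the action is smooth because $P$ is initial. A compact set $C\subset P$ is compact in $M$, so $\{g\mid gC\cap C\neq\emptyset\}$ is compact. Thus the action is proper. The isotropy group of $g\cdot z$, for $z\in F$, is $gHg^{-1}$.

**(ii)** By (i) and the Slice Theorem, $P/G$ is a manifold and $\pi_{\mathcal O_\rho}$ is a submersion with kernel $\mathfrak g\cdot z$. By (3.1), its restriction to $F$ is still a surjective submersion. If $z$ and $g\cdot z$ both lie in $F$, then $g\in G_\rho$. The fibres of the restriction are therefore the $G_\rho$–orbits, and it identifies $F/G_\rho$ with the manifold $P/G$.

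**(iii)** By (ii) it suffices to treat $P/G$. An invariant function $f$ and its vector field $X_f$ descend to a function $\bar f$ and a vector field $Y_f$ on $P/G$. By (3.1), every tangent vector of $P/G$ is a value of some $Y_f$. We are thus forced to set
$$\omega_{\mathcal O_\rho}(Y_f,Y_h):=\overline{\{f,h\}}=\mathbf d\bar f(Y_h)=-\mathbf d\bar h(Y_f).\tag{3.3}$$
The last two expressions show that the value at a point depends only on the values of $Y_f$ and $Y_h$ there. The form is smooth because local frames can be chosen among the $Y_f$. It is closed by the Jacobi identity, since
$$\mathbf d\omega_{\mathcal O_\rho}(Y_f,Y_h,Y_k)=\sum_{\rm cyclic}\Big(\overline{\{\{h,k\},f\}}+\overline{\{\{f,h\},k\}}\Big)=0.$$

To prove nondegeneracy, suppose that $Y_h\neq0$ at $\pi_{\mathcal O_\rho}(z)$. Then $v:=X_h(z)$ is fixed by $G_z$ and does not lie in $\mathfrak g\cdot z$. Lemma 2.1 with $W=\mathbb Rv$ gives an invariant $f$ with $\mathbf df(v)=1$, so $\omega_{\mathcal O_\rho}(Y_f,Y_h)=1$ at that point.

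Finally, (3.3) says that $\mathbf i_{Y_f}\omega_{\mathcal O_\rho}=\mathbf d\bar f$, which is the last claim. ■

### 3.3 The polar form

Choose $m\in F$, and let $\mathcal L$ be the symplectic leaf through $m$. It contains $F$. In this subsection we assume that
$$\mathfrak g\cdot m\subset T_m\mathcal L.\tag{3.4}$$
This is automatic if $M$ is symplectic. It also follows from the weak von Neumann condition of [O02b]. That condition requires each $\mathfrak g\cdot z$ to lie in a distribution $A''_G$ spanned by certain locally defined Hamiltonian vector fields, and these are tangent to the symplectic leaves.

By Proposition 3.1 with $N=\{e\}$ and by (3.4), the initial submanifold $S:=G\cdot\mathcal L$ has the same dimension as $\mathcal L$. The symplectic leaves $g\cdot\mathcal L$ are therefore open in $S$. Their forms make up a $G$–invariant symplectic form $\omega$ on $S$, with
$$\omega(B^\sharp\alpha,u)=\alpha(u),\qquad \alpha\in T_z^*M,\quad u\in T_zS=B^\sharp(T^*_zM).\tag{3.5}$$
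The inclusion $i:P\to S$ is smooth because $S$ is initial. If $M$ is symplectic, then $S$ is open in $M$ and $\omega$ is the given form.

When $G_\rho$ is closed in $G$, the ***polar reduced space*** is the homogeneous manifold
$$M'_{\mathcal O_\rho}:=P/A'_G=\mathcal O_\rho\simeq G/G_\rho.$$
We write $\mathcal J_{\mathcal O_\rho}:P\to M'_{\mathcal O_\rho}$ for the restriction of $\mathcal J$, and recall two notions from [O02b].

- A function $k$ on $M'_{\mathcal O_\rho}$ is ***Whitney smooth*** if $k\circ\mathcal J_{\mathcal O_\rho}=\varphi|_P$ for some $\varphi\in C^\infty(M)$ that is constant on every leaf of $A'_G$. The polar space is ***Whitney spanned*** if the differentials of these functions span each of its cotangent spaces.
- Let $N(H)^\rho$ be the subgroup of the normalizer $N(H)$ that preserves the component of $M_H$ containing $F$. It contains $G_\rho$ and the identity component of $N(H)$, so it is open and closed in $N(H)$. The fibres $gN(H)^\rho/G_\rho$ of $G/G_\rho\to G/N(H)^\rho$ are the ***regularized polar reduced subspaces***.

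**Theorem 3.3 (Polar reduction)** *Assume that $G_\rho$ is closed in $G$ and that (3.4) holds.*

**(i)** *$\mathcal J_{\mathcal O_\rho}$ is a surjective submersion, and there is a unique two–form $\omega'_{\mathcal O_\rho}$ on $M'_{\mathcal O_\rho}$ such that*
$$i^*\omega=\pi_{\mathcal O_\rho}^*\omega_{\mathcal O_\rho}+\mathcal J_{\mathcal O_\rho}^*\omega'_{\mathcal O_\rho}.\tag{3.6}$$
*This form is closed and $G$–invariant.*

**(ii)** *It is symplectic if and only if, for one and then for every $z\in P$,*
$$\mathfrak g\cdot z\cap(\mathfrak g\cdot z)^\omega\subset T_zM_{G_z}.$$

**(iii)** *It is symplectic if $M'_{\mathcal O_\rho}$ is Whitney spanned.*

**(iv)** *Its restriction to each regularized polar reduced subspace is symplectic.*

**Remark 3.4** For symplectic $M$, parts (i), (ii) and (iv) are Theorem 3.19 of [O02b]. For general $M$, any two vectors $v,w\in T_zP\subset T_zS$ can be written as $X_f(z),X_h(z)$ with $f,h\in C^\infty(M)$. Then (3.6) reads
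$$\{f,h\}(z)=\pi_{\mathcal O_\rho}^*\omega_{\mathcal O_\rho}(v,w)+\mathcal J_{\mathcal O_\rho}^*\omega'_{\mathcal O_\rho}(v,w).$$
Together with (iii), this is Theorem 3.17 of [O02b]; the invariant neighbourhood in that statement can be taken to be $M$. ♦

**Proof of Theorem 3.3.** We abbreviate $\pi=\pi_{\mathcal O_\rho}$, $J=\mathcal J_{\mathcal O_\rho}$ and $\omega'=\omega'_{\mathcal O_\rho}$.

**(i)** Both $a$ and $J\circ a:(g,z)\mapsto gG_\rho$ are surjective submersions, hence so is $J$. Its fibres are embedded in $P$, and so are initial in $M$. By the uniqueness of initial structures, they are the leaves $g\cdot F$ as manifolds. In particular they are connected, and $\ker T_zJ=A'_G(z)$.

The form $\theta:=i^*\omega-\pi^*\omega_{\mathcal O_\rho}$ is closed. For invariant $f$, equations (3.5) and (3.3) give
$$\mathbf i_{X_f}\theta=\mathbf d(f|_P)-\pi^*\mathbf d\bar f=0.$$
So, in coordinates adapted to $J$, the form $\theta$ contains no differentials of fibre coordinates. Since $\mathbf d\theta=0$, its coefficients do not depend on those coordinates either. The fibres are connected, so $\theta=J^*\omega'$ for a unique form $\omega'$. This form is closed and invariant because $\theta$ is.

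**(ii)** Put $K:=\mathfrak g\cdot z\cap(\mathfrak g\cdot z)^\omega$. By (3.5), $B^\sharp((\mathfrak g\cdot z)^\circ)=(\mathfrak g\cdot z)^\omega$, so (2.1) gives $\mathfrak g\cdot z\cap A'_G(z)=K^{G_z}$. Thus $TJ$ maps $\mathfrak g\cdot z$ onto $T_{J(z)}M'_{\mathcal O_\rho}$ with kernel $K^{G_z}$. Since $T\pi$ vanishes on $\mathfrak g\cdot z$, equation (3.6) yields
$$\omega'(TJ\,u,TJ\,v)=\omega(u,v),\qquad u,v\in\mathfrak g\cdot z.\tag{3.7}$$
Consequently
$$\ker\omega'(J(z))=TJ(K)\simeq K/K^{G_z}.\tag{3.8}$$
This space is zero exactly when $K\subset(T_zM)^{G_z}=T_zM_{G_z}$. By invariance, nondegeneracy at one point implies nondegeneracy everywhere.

**(iii)** Let $k\circ J=\varphi|_P$ with $\varphi$ constant on the leaves of $A'_G$. For every invariant $f$ we have $\mathbf df(X_\varphi)=-\mathbf d\varphi(X_f)=0$. Invariant functions separate orbits, so the integral curve of $X_\varphi$ through $z$ stays in $G\cdot z$. Hence $X_\varphi(z)\in\mathfrak g\cdot z$. For $u\in K$ it follows that
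$$\mathbf dk(TJ\,u)=\mathbf d\varphi(u)=\omega(X_\varphi(z),u)=0.$$
If such differentials span the cotangent space, then $TJ(K)=0$, and (3.8) applies.

**(iv)** By invariance it suffices to consider $N(H)^\rho/G_\rho$ at the point $J(z)$, with $z\in F$. Its tangent space there is $TJ(\operatorname{Lie}(N(H))\cdot z)$, and
$$\operatorname{Lie}(N(H))\cdot z=(\mathfrak g\cdot z)^H.$$
Indeed, $H$ fixes $N(H)\cdot z$ pointwise, which gives one inclusion. Conversely, if $\xi_M(z)$ is $H$–fixed, replacing $\xi$ by its average under $\operatorname{Ad}(H)$ does not change $\xi_M(z)$, and the average generates a subgroup commuting with $H$.

Suppose that $u\in(\mathfrak g\cdot z)^H$ is $\omega$–orthogonal to $(\mathfrak g\cdot z)^H$. For $v\in\mathfrak g\cdot z$ with $H$–average $\bar v$, invariance gives $\omega(u,v)=\omega(u,\bar v)=0$. Thus $u\in K^H$, and $TJ\,u=0$. By (3.7), the restricted form is nondegenerate. ■

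**Example 3.5** Suppose that $M$ is symplectic, the action is free, and there is an equivariant momentum map $\mathbf J$ with connected fibres. By (2.1), $A'_G=\ker T\mathbf J$, so the polar spaces are coadjoint orbits. The right hand side of (3.7), evaluated on $\xi_M(z)$ and $\eta_M(z)$, equals $\langle\mathbf J(z),[\xi,\eta]\rangle$. Hence $\omega'_{\mathcal O_\rho}$ is the Kostant–Kirillov–Souriau form, and (3.6) is the classical orbit reduction formula. ♦

## 4 Optimal reduction by stages

Let $N$ be a closed normal subgroup of $G$, and let $\mathcal J_G$ and $\mathcal J_N$ be the two optimal momentum maps. Fix $m\in M$ and put
$$\rho:=\mathcal J_G(m),\qquad \nu:=\mathcal J_N(m),\qquad F_\rho:=\mathcal J_G^{-1}(\rho),\qquad F_\nu:=\mathcal J_N^{-1}(\nu).$$
Since $C^\infty(M)^G\subset C^\infty(M)^N$, the leaf $F_\nu$ is a union of leaves of $A'_G$. Its stabilizer $G_\nu$ in $G$ therefore contains $G_\rho$. It also contains $G_z$ for every $z\in F_\nu$.

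### 4.1 The stabilizer of a leaf

Only now do we need a smooth structure on a stabilizer.

**Proposition 4.1** *$G_\nu$ is an initial Lie subgroup of $G$ that acts smoothly and properly on $F_\nu$, and*
$$\mathfrak g_\nu\cdot z=\mathfrak g\cdot z\cap T_zF_\nu\qquad\text{for all }z\in F_\nu.\tag{4.1}$$

**Proof.** We use the submersion $a:G\times F_\nu\to G\cdot F_\nu$ of Proposition 3.1. For $z\in F_\nu$, the fibre
$$a^{-1}(z)=\{(g,g^{-1}\cdot z)\mid g\in G_\nu\}$$
is an embedded submanifold. Its projection to $G$ is an injective immersion, because $a(g,\cdot)$ is an immersion for each $g$. This makes $G_\nu$ a submanifold of $G$, with tangent space $\{\xi\mid\xi_M(z)\in T_zF_\nu\}$ at $e$.

If $c$ is a smooth map into $G$ with values in $G_\nu$, then $(c,c^{-1}\cdot z)$ is smooth into $a^{-1}(z)$, since $F_\nu$ is initial. So $G_\nu$ is initial. It follows that its structure does not depend on $z$ and that it is a Lie group. Its action on the initial submanifold $F_\nu$ is smooth, and (4.1) holds.

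Since $a$ is a submersion, the set
$$R:=\{(g,z,z')\in G\times F_\nu\times F_\nu\mid g\cdot z=z'\}$$
is a closed embedded submanifold. The projection $R\to G$ takes values in $G_\nu$, so it is smooth into $G_\nu$. Let $C\subset F_\nu$ be compact. The set $G_C:=\{g\mid gC\cap C\neq\emptyset\}$ is compact in $G$, and it is the image of the compact set $R\cap(G_C\times C\times C)$. It is therefore compact in $G_\nu$. ■

**Remark 4.2** Taking $N=G$ shows that $G_\rho$ always acts properly on $\mathcal J^{-1}(\rho)$. This disagrees with [O02b, Remark 3.4], which relies on the following example from [O02a]. The torus $\mathbb T^2$ acts diagonally by translations on $\mathbb T^2\times\mathbb T^2$, with the form $\mathbf d\theta_1\wedge\mathbf d\theta_2+\sqrt2\,\mathbf d\psi_1\wedge\mathbf d\psi_2$. A leaf is parametrized bijectively by $t\mapsto(\theta^0+\sqrt2\,t,\psi^0-t)$, with $t\in\mathbb R^2$. The group $G_\rho$ acts on it by the translations in the lattice $2\pi(1+\sqrt2)^{-1}\mathbb Z^2$, which is a proper action. The translated sequences used in [O02a] to contradict properness converge in $M$, but not in the manifold topology of the leaf. ♦

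### 4.2 The two reductions agree

The subgroup $N_\nu=N\cap G_\nu$ is closed and normal in $G_\nu$, so $H_\nu:=G_\nu/N_\nu$ is a Lie group. Let $\pi_\nu:F_\nu\to(M_\nu,\omega_\nu)$ be the point reduction by $N$ given by Theorem 3.2.

**Theorem 4.3 (Optimal reduction by stages)** *The group $H_\nu$ acts smoothly, properly and symplectically on $M_\nu$. Put $\sigma:=\mathcal J_{H_\nu}(\pi_\nu(m))$. Then $\pi_\nu(F_\rho)=\mathcal J_{H_\nu}^{-1}(\sigma)$, and $\pi_\rho(z)\mapsto\pi_\sigma(\pi_\nu(z))$ is a symplectomorphism from $(M_\rho,\omega_\rho)$ onto the second stage reduced space $((M_\nu)_\sigma,\omega_\sigma)$.*

**Proof.** **The action.** The action of $G_\nu$ on $F_\nu$ descends through the surjective submersion $G_\nu\times F_\nu\to H_\nu\times M_\nu$ to a smooth action of $H_\nu$. It is proper by Proposition 4.1, because each compact subset of $M_\nu$ lies in the image of a compact subset of $F_\nu$. It preserves $\omega_\nu$ by (3.2), because $G$ preserves both $C^\infty(M)^N$ and the bracket.

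**The distributions correspond.** Each $f\in C^\infty(M)^G$ induces a function $f_\nu\in C^\infty(M_\nu)^{H_\nu}$, and $X_f$ projects to $X_{f_\nu}$.

Conversely, let $k\in C^\infty(M_\nu)^{H_\nu}$ and $z\in F_\nu$. The function $k\circ\pi_\nu$ is $G_\nu$–invariant. Its differential on $W:=T_zF_\nu$ is therefore $G_z$–invariant, and vanishes on $W\cap\mathfrak g\cdot z$ by (4.1). Lemma 2.1 gives $f\in C^\infty(M)^G$ with $\mathbf df_\nu=\mathbf dk$ at $\pi_\nu(z)$. Hence
$$T\pi_\nu\big(A'_G(z)\big)=A'_{H_\nu}(\pi_\nu(z)).\tag{4.2}$$

**The leaves correspond.** Since $X_f$ projects to $X_{f_\nu}$, the map $\pi_\nu$ sends each leaf of $A'_G$ in $F_\nu$ into a leaf of $A'_{H_\nu}$. By (4.2) it does so submersively, hence onto an open subset. If two such images meet, the two leaves differ by an element of $N_\nu$, and the images coincide. The images thus partition the connected manifold $\mathcal J_{H_\nu}^{-1}(\sigma)$ into open sets. It follows that $\pi_\nu(F_\rho)=\mathcal J_{H_\nu}^{-1}(\sigma)$.

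**The quotients correspond.** We now know that $q:=\pi_\sigma\circ\pi_\nu:F_\rho\to(M_\nu)_\sigma$ is a surjective submersion. Two points of $F_\rho$ have the same image exactly when their projections to $M_\nu$ lie in one $H_\nu$–orbit, that is, when they lie in one $G_\nu$–orbit. As $G_\rho\subset G_\nu$, this happens exactly when they lie in one $G_\rho$–orbit. So $q$ induces a diffeomorphism $M_\rho\to(M_\nu)_\sigma$. For $f,h\in C^\infty(M)^G$, applying (3.2) at each stage gives
$$q^*\omega_\sigma(X_f,X_h)=\omega_\nu(X_{f_\nu},X_{h_\nu})\circ\pi_\nu=\{f,h\}$$
on $F_\rho$. This is the identity that characterizes $\omega_\rho$. ■

## 5 Appendix

### 5.1 Proof of Proposition 3.1

The group $N$ acts properly, so Section 2.2 applies to it. The map $\Phi_g$ carries $X_f$ to $X_{f\circ\Phi_{g^{-1}}}$, and it preserves $C^\infty(M)^N$ because $N$ is normal. Hence $G$ preserves $A'_N$ and permutes its leaves.

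**Integrability.** The distribution $D(z):=\mathfrak g\cdot z+A'_N(z)$ is $G$–invariant. It is spanned by the fields $\xi_M$ and the fields $X_f$ with $f\in C^\infty(M)^N$. The flow $\phi_t$ of such an $X_f$ preserves $A'_N$ and each of its leaves. Since $G$ permutes these leaves, the curve
$$s\mapsto\exp(-s\xi)\cdot\phi_t(\exp(s\xi)\cdot z)$$
lies in a single one. Differentiating at $s=0$ gives
$$T\phi_t\,\xi_M(z)-\xi_M(\phi_t(z))\in A'_N(\phi_t(z)).$$
So $\phi_t$ preserves $D$, and the Stefan–Sussmann Theorem applies to $D$.

Let $G^0$ be the identity component of $G$. The set $G^0\cdot F$ is invariant under both kinds of flows, and any two of its points are joined by them. It is therefore a leaf of $D$. Thus $P:=G\cdot F$ is a countable union of leaves $gG^0\cdot F$, all of the same dimension $d$. We give $P$ the smooth structure of their disjoint union. Then $P$ is second countable and (3.1) holds.

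**$P$ is initial.** Take a chart $U_1\times U_2$ for $D$ around a point of $P$. A plaque that meets $P$ lies in $P$, and is an open submanifold of $P$ because both have dimension $d$. By second countability, only countably many plaques meet $P$. Consider a smooth map from a connected manifold into this chart, with values in $P$. Its $U_2$–component has connected and countable image, so it is constant. The map therefore lands in one plaque and is smooth into $P$.

**The submersion.** The map $a$ is smooth because $P$ is initial. The image of its derivative at $(g,z)$ is
$$T\Phi_g\big(\mathfrak g\cdot z+A'_N(z)\big)=D(g\cdot z)=T_{g\cdot z}P.\qquad ■$$

**Remark 5.1** If manifolds are only assumed paracompact, choose the chart relatively compact. The leaf $F$ is $\sigma$–compact, so by properness the elements $g$ for which $g\cdot F$ meets the chart lie in countably many components of $G$. Only countably many of the leaves $gG^0\cdot F$ then meet the chart, which is all the proof needs. ♦

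**Remark 5.2** The plaque argument replaces [O02b, Lemma 3.12], which asserts that an injectively immersed disjoint union of initial submanifolds is initial. That assertion fails in general. The curve $t\mapsto(0,t^2)$ is smooth in the plane, but is not continuous into the disjoint union of $\mathbb R\times\{0\}$ and $\{0\}\times(0,\infty)$. ♦
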